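\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ol}{\overline}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\bu}{\bullet}
\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Products in perversity motivic homology]{Intersection pairings and cap products in perversity motivic homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14F43, 14C25, 19E15}
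\keywords{intersection homology, perversity, cycle complexes, logarithmic diagonal}

\begin{abstract}
Friedlander and Ross attached perversity motivic homology and cohomology groups to a stratified variety, and paired the homology groups when the singularities are isolated. We construct such a pairing for every quasi-projective variety with a sufficiently fine stratification, after inverting the exponential characteristic. It is defined on complexes, hence in all bidegrees, and it is canonical and graded commutative. We also prove suspension and splitting theorems with integer coefficients over any infinite field, and refine the cap product so that perversities add. Examples show that the numerical conditions involved cannot be dropped.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns products of algebraic cycles on a singular variety. Following the model of M.~Goresky and R.~MacPherson \cite{GM}, E.~Friedlander and J.~Ross \cite{FR} associate to a stratified variety $X$ of dimension $d$ and a perversity $\ol p$ homology groups $H^{\ol p}_a(X,\bZ(r))$ and cohomology groups $H^{i,t,\ol p}(X)$. They prove suspension and splitting theorems and derive cup and cap products. For projective varieties with isolated singularities they also intersect two homology classes.

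Our first goal is to allow arbitrary singularities. Let $\Lambda$ be $\bZ$ with the exponential characteristic inverted. For every quasi-projective variety over an infinite perfect field, and every sufficiently fine stratification, Theorem \ref{thm:main} gives a pairing
\[
H^{\ol p}_a(X,\Lambda(r))\otimes H^{\ol q}_b(X,\Lambda(s))\ \to\ H^{BM}_{a+b-2d}(X,\Lambda(r+s-d))
\]
for all $a,b,r,s$, provided $\ol p+\ol q$ is at most the top perversity. It comes from a morphism of complexes which extends the intersection of families of cycles in good position. It is graded commutative and, up to refinement of the stratification, independent of all choices. The open stratum may be the whole smooth locus.

Our second goal concerns the cap product. In \cite{FR} it takes values in ordinary motivic homology, and requires resolution of singularities or inversion of the characteristic. We construct an integral cap product
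\[
H^{i,t,\ol p}(X)\otimes H^{\ol q}_m(X,\bZ(r))\ \to\ H^{\ol p+\ol q}_{m-i}(X,\bZ(r-t))
\]
over any infinite field, under a numerical condition which cannot be omitted. Friedlander and Ross proposed to obtain such a refinement from two homotopy equivalences \cite[Remark 7.10]{FR}. We show that both fail in general, but that the equivalence which they were meant to produce holds.

The closest earlier work on the first problem is that of Ross \cite{Ross}. He intersects proper transforms on a resolution and pushes the result forward, using a stratification adapted to the resolution. This gives pairings of cycle classes ($a=2r$, $b=2s$) when one factor is a divisor, when the singular locus is a curve, and for $2$-cycles on a fourfold. Proper transforms do not commute with face maps, so this formula does not define a map of complexes. A different line of work seeks a motivic intersection complex. This has been constructed under conjectures on algebraic cycles \cite{CH}, and unconditionally in special cases which include threefolds \cite{Wild}, \cite{RV}.

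We do not move cycles. Instead we let a perversity cycle act on all motivic sheaves on $X$, up to an error term supported on the singular strata. The perversity inequalities force the error to have negative Tate weight, so that it has no cohomology in any degree. This vanishing supplies all the higher homotopies at once.

The paper is arranged as follows.

In Section \ref{sec:inc} we fix the cycle presheaves and prove a general position lemma. Section \ref{sec:susp} contains the suspension theorem for an ample line bundle on a quasi-projective scheme (Theorem \ref{thm:susp}). Its proof is Lawson's \cite{Lawson}, \cite{F}, applied directly to relative cycles so that localization is not needed. We then compute the homology of $X\times\bP^t$ (Theorem \ref{thm:proj}), using Chern class operators in the spirit of Friedlander and Gabber \cite{FG}.

Section \ref{sec:cap} treats the splitting theorem, whose maps are those of Friedlander and Lawson \cite{FL}, and the cup and cap products. It ends with the counterexample to homotopy invariance.

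Sections \ref{sec:op} and \ref{sec:pair} do not depend on the two preceding ones. In Section \ref{sec:op} we construct the operator attached to a perversity cycle. The ingredients are the six operations of Cisinski and D\'eglise \cite{CD}, Temkin's alterations \cite{Tem}, and the logarithmic diagonal as used by Kato and Saito \cite{KS}. Restriction to the diagonal plays the role of a tubular neighborhood (compare \cite{Lev}), and the strata arise from successive projections, as in Zariski's theory of equisingularity. Section \ref{sec:pair} defines the pairing and proves its properties.

The ground field $k$ is infinite, and in Sections \ref{sec:op} and \ref{sec:pair} it is also perfect. Schemes are separated and of finite type over $k$, varieties are integral, and $\dim\emptyset=-\infty$. References to \cite{FR} use the numbering of the arXiv version.

\section{Cycles with incidence conditions}\label{sec:inc}

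\textbf{Incidence data.}
An \emph{incidence datum} $e$ on a scheme $X$ is a finite family of locally closed subsets $T$, with bounds $e(T)\in\bZ_{\ge0}\cup\{-\infty\}$. On a scheme over $X$, the symbol $e+t$ denotes the preimages of the sets $T$ with the bounds $e(T)+t$. For $r\ge0$, a closed subset $A\subset U\times X$ is \emph{$(r,e)$-admissible} if
\[
\dim A_u\le r,\qquad \dim(A_u\cap T_u)\le e(T)\qquad\text{for all $u\in U$ and all $T$.}
\]
Let $z_{equi}(X,r)_e(U)$ be the group of equidimensional relative cycles \cite{SV} with admissible support, and let $z(X,r)_e$ be the associated cdh-sheaf. We write $\cF(\bu)$ for the value of a presheaf $\cF$ on $\Delta^\bu$.

A \emph{stratification} of a variety $X$ is a chain of closed subsets $X^1\supset\dots\supset X^d$, with $X^i$ of codimension at least $i$ and $X-X^1$ smooth. A \emph{refinement} enlarges the $X^i$. A \emph{perversity} is a sequence with $p_1=0$ and $p_{i+1}-p_i\in\{0,1\}$. The top perversity $\ol t$ has entries $i-1$. The subscript $\ol p$ on a presheaf of $r$-cycles stands for the datum with $e(X^i)=r-i+p_i$ if this is non-negative, and $e(X^i)=-\infty$ otherwise. One sets
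\[
H^{\ol p}_a(X,\bZ(r))=\pi_{a-2r}\big(z(X,r)_{\ol p}(\bu)\big).
\]
Over a perfect field and with coefficients in $\Lambda$, one may use $z_{equi}$ here, by the acyclicity theorem of Voevodsky and Kelly \cite[Prop.~3.9, Remark 3.11]{FR}.

\begin{remark}\label{rem:conv}
We bound the fibers of the support, so components of a fiber are not allowed to cancel. This is the form in which the condition is used in \cite[Prop.~3.4(4), \S4]{FR}. It is also the form required by \cite[Ex.~5.7]{FR}. Indeed, on the cone over a quadric surface, lines from the two rulings specialize to the same line through the vertex, and cancellation would make them equivalent in perversity $\ol0$.
\end{remark}

\textbf{Operations and general position.}
In Sections \ref{sec:susp} and \ref{sec:cap}, $\cZ$ denotes either $z_{equi}$ or $z$. We use flat pull-back, proper push-forward, and the intersection $\sigma\cdot\alpha$ with the divisor of a section $\sigma$ of a line bundle. The last is defined when the zero locus meets each fiber of the support in dimension less than the relative dimension of $\alpha$. These operations commute with base change in $U$ (\cite[\S3.6]{SV}, \cite[\S3]{V}). For a section of $z$, we perform them on a cdh-cover where the cycle is equidimensional with admissible support, and the results descend. ``Support'' then refers to that cover.

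We abbreviate $\pi_j(\cZ(X,r)_e(\bu))$ to $\pi_j(X,r)_e$. Each element is represented by a \emph{spherical} simplex, one whose faces are all zero.

\begin{lemma}\label{lem:gp}
Let $M$ be a line bundle on $Y$, let $B\subset S\times Y$ be locally closed, let $\sigma$ be a section of $M$ on $S\times Y$, and let $\lambda$ be a unit on $S$. Let $V\subset H^0(Y,M)$ be a finite-dimensional space whose restriction to each positive-dimensional subvariety of $Y_{\ol k}$ has dimension greater than $\dim S$. For general $g\in V$, there is no $s\in S$ such that $\sigma_s+\lambda(s)g$ vanishes on a positive-dimensional component of $B_s$.
\end{lemma}

\begin{proof}
The bad pairs $(s,g)$ form a constructible set. Its geometric fibers over $S$ are finite unions of affine subspaces of codimension greater than $\dim S$. It therefore does not dominate $V$.
\end{proof}

Forms of degree $N$ span a space of dimension at least $N+1$ on a positive-dimensional subvariety of projective space. So a suitable $V$ exists for $M=L\otimes A^m$, if $L$ is any line bundle, $A$ is ample, and $m\gg0$.

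\section{Suspension and the projective space formula}\label{sec:susp}

In this section $X$ is a quasi-projective scheme with an incidence datum $e$, and $r\geq0$.

\begin{thm}\label{thm:susp}
Let $\pi:L\to X$ be the total space of an ample line bundle. Then
\[
\pi^*:\cZ(X,r)_e(\bu)\to\cZ(L,r+1)_{e+1}(\bu)
\]
is a homotopy equivalence.
\end{thm}

Before proving this, we record the case of perversities. If $X\subset\bP^N$ is not closed, the suspension $\Sigma(X)$ of \cite{FR} is the total space of $\cO_X(1)$. If $X$ is closed, $\Sigma(X)$ has one more point. This point does not affect the presheaves when all bounds on non-empty sets are non-negative.

\begin{cor}\label{cor:susp}
Let $X$ be a stratified quasi-projective variety such that $r-i+p_i\neq-1$ whenever $X^i\ne\emptyset$. Then $\cZ(X,r)_{\ol p}(\bu)\to\cZ(L,r+1)_{\ol p}(\bu)$ is a homotopy equivalence.
\end{cor}

\begin{proof}[Proof of Theorem \ref{thm:susp}]
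Put $\cF=\cZ(L,r+1)_{e+1}$. Let $\cF'\subset\cF$ be defined by the further condition that the support meet the zero section in an $(r,e)$-admissible set. Then $\pi^*$ lands in $\cF'$, and intersection with the zero section is a retraction $0^*$.

Let $y,z$ be the two tautological sections on $L\times_XL$, and let $\tau$ be the coordinate on $\bA^1$. Pull $\alpha\in\cF'$ back by the first projection and intersect with the divisor $y=\tau z$. The second projection identifies this divisor with $L\times\bA^1$. For $\tau\ne0$ we obtain a dilate of $\alpha$, and for $\tau=0$ we obtain $\pi^*0^*\alpha$. The same description holds for supports, so this homotopy lies in $\cF'$. Thus $\cZ(X,r)_e(\bu)\to\cF'(\bu)$ is an equivalence.

Now let $\alpha\in\cF(\Delta^j)$ have all its faces in $\cF'$. For $g=\sum_{i<m}g_iy^i$ with $g_i\in H^0(X,L^{m-i})$, consider the divisor
\[
(y-z)^m+\tau g(y)=0\qquad\text{in }L\times_XL\times\bA^1.
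\]
Both of its projections to $L\times\bA^1$ are finite and flat of degree $m$, and both are morphisms over $X$. Pull-back by the first and push-forward by the second therefore give a map $\psi:\cF(-)\to\cF(-\times\bA^1)$. At $\tau=0$ it is multiplication by $m$. The support of $\psi_\tau(\alpha)$ meets the zero section inside the projection of $|\alpha|\cap\{y^m+\tau g=0\}$.

For large $m$, a suitable space of sections $g$ satisfies the hypothesis of Lemma \ref{lem:gp}. On a subvariety which is not a fiber of $\pi$, one uses the terms $g_0$. On a fiber, one uses the terms $g_iy^i$ with $L^{m-i}$ globally generated. Hence for general $g$ and all $\tau\ne0$, the section $y^m+\tau g$ vanishes on no positive-dimensional component of any $|\alpha|_u$ or $|\alpha|_u\cap\pi^{-1}T$. Since $r\ge0$, and each $e(T)$ is non-negative or $-\infty$, the conditions defining $\cF'$ hold for all $\tau\neq0$. On the faces of $\alpha$ they also hold for $\tau=0$.

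It follows that $m[\alpha]=0$ in $\pi_j((\cF/\cF')(\bu))$ for all large $m$. Therefore $[\alpha]=0$.
\end{proof}

\begin{ex}\label{ex:line}
The numerical hypothesis of Corollary \ref{cor:susp} is absent from \cite[Thms.~4.1, 4.5]{FR}, but with the convention of Remark \ref{rem:conv} it is necessary. Take $X=\bP^1$, $X^1=\{0,\infty\}$ and $r=0$. Then $H_0^{\ol0}(X,\bZ(0))$ is the Suslin homology $\bZ\oplus k^\times$ of $\mathbb G_m$, in which distinct points of $k^\times$ have distinct classes. Their suspensions are lines through the vertex of $\Sigma(X)=\bP^2$. Each is joined to a fixed line missing the vertex by a pencil which contains no other line through the vertex. So all these suspensions have the same class.
\end{ex}

\textbf{Chern class operators.}
Let $\alpha$ be a section of $\cZ(X,r+1)_{e+1}$. Call a section of a line bundle \emph{transverse} to $\alpha$ if its zero locus meets $|\alpha|$ in an $(r,e)$-admissible set. The section need only be defined on a closed subscheme of $X$ which carries $\alpha$.

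\begin{lemma}\label{lem:c1}
For each line bundle $L$ on $X$ there is a homomorphism
\[
c_1(L):\pi_j(X,r+1)_{e+1}\to\pi_j(X,r)_e
\]
such that $c_1(L)[\alpha]=[\sigma\cdot\alpha]$ whenever $\alpha$ is spherical and $\sigma$ is a transverse section of $L$. These operators are additive in $L$. They commute with each other and with flat pull-back.
\end{lemma}

\begin{proof}
Fix an ample line bundle $A$. For large $m$, general sections $g$ of $L\otimes A^m$ and $h$ of $A^m$ are transverse to $\alpha$, by Lemma \ref{lem:gp}. Put
\begin{equation}\label{eq:c1}
c_1(L)[\alpha]=[g\cdot\alpha]-[h\cdot\alpha].
\end{equation}
Suppose that $\sigma,\sigma'$ are transverse sections of one line bundle $M$ on a closed subscheme carrying $\alpha$. For large $m$ and a general section $g'$ of $M\otimes A^m$, the section
\[
(1-\tau)\sigma h+\tau\sigma'h+\tau(1-\tau)g'
\]
is transverse for every $\tau$, again by Lemma \ref{lem:gp}. Since $(\sigma h)\cdot\alpha=\sigma\cdot\alpha+h\cdot\alpha$, we get $[\sigma\cdot\alpha]=[\sigma'\cdot\alpha]$. Hence \eqref{eq:c1} is independent of $g,h,m$, is additive in $L$, and is computed by any transverse section. It depends only on $[\alpha]$, because $g$ and $h$ can be taken transverse to a given homotopy.

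Flat pull-back preserves transversality. For commutativity, choose $\sigma$ transverse to $\alpha$, and then $\sigma'$ general with respect to both $|\alpha|$ and $|\alpha|\cap\{\sigma=0\}$. The two iterated intersections are then defined and equal.
\end{proof}

\begin{thm}\label{thm:proj}
For every $t\ge0$, the map $(\beta_i)\mapsto\sum\beta_i\times\bP^i$ is a homotopy equivalence
\[
\bigoplus_{i=0}^t\cZ(X,r+t-i)_{e+t-i}(\bu)\ \to\ \cZ(X\times\bP^t,r+t)_{e+t}(\bu).
\]
Consequently, flat pull-back is a homotopy equivalence
\begin{equation}\label{eq:thom}
\cZ(X,r)_e(\bu)\ \to\ \cZ(X\times\bP^t,r+t)_{e+t}(\bu)\,/\,\cZ(X\times\bP^{t-1},r+t)_{e+t}(\bu).
\end{equation}
\end{thm}

\begin{proof}
Let $\xi=c_1(\cO_{\bP^t}(1))$ and let $\pi$ be the projection to $X$. Hyperplanes in general position are transverse to product cycles. So $\pi_*\xi^i[\beta_l\times\bP^l]$ is $[\beta_l]$ if $i=l$, and is zero for the other $i\le t$. This proves injectivity on homotopy groups.

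Let $F$ be the variety of complete flags $V_1\subset\dots\subset V_{t+1}=k^{t+1}$. Let $\phi:F\to\bP^t$ send a flag to $V_1$, and put $x_i=c_1(V_i/V_{i-1})$. The varieties
\[
F_i=\{(\ell,V_\bu):\ell\subset V_i\}\subset\bP^t\times F
\]
are smooth over $\bP^t$. Moreover $F_{i-1}$ is the divisor on $F_i$ of a section of $\cO(1)\otimes V_i/V_{i-1}$. For a spherical simplex $\alpha$ on $X\times\bP^t$, Lemma \ref{lem:c1} therefore gives
\[
\prod_{i=2}^{t+1}(\xi+x_i)\,[\alpha\times F]=[\phi^*\alpha],
\]
where $\phi^*\alpha$ is placed on $X\times F_1\cong X\times F$.

Choose a homogeneous polynomial $w$ in the $x_i$ whose restriction to a fiber of $\phi$ is the class of a point. Apply $w$ to both sides, and push forward along $\bP^t\times F\to F\to\bP^t$. By \eqref{eq:c1}, the right side becomes a cycle supported on $|\alpha|$. Its fiber at $u$ represents $\phi_*(w\cap\phi^*\alpha_u)=\alpha_u$ in $CH_{r+t}(|\alpha|_u)$. Since $\dim|\alpha|_u\le r+t$, this cycle is $\alpha$.

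The left side becomes $\sum_{i\le t}\pi_*\xi^i[\alpha]\times\gamma_i$, for certain $i$-cycles $\gamma_i$ on $\bP^t$. Indeed, on product cycles the operators $x_i$ can be computed with divisors on $F$. A rational equivalence between $\gamma_i$ and a multiple of $\bP^i$ gives a homotopy of the product cycles. This proves surjectivity.

For \eqref{eq:thom}, compare the decompositions for $(r,e,t)$ and $(r+1,e+1,t-1)$.
\end{proof}

\section{Splitting, cup product and cap product}\label{sec:cap}

Let $X$ be a stratified quasi-projective variety of dimension $d$. The presheaf $\cZ^{t,\ol p}(X,\bP^t)$ of generalized cocycles consists of relative $d$-cycles on $X\times\bP^t$ subject to the following condition. The fiber of the support over a point of $U\times(X^i-X^{i+1})$ has dimension at most $p_i$, where $X^0=X$ and $p_0=0$. Its quotient by $\cZ^{t-1,\ol p}(X,\bP^{t-1})$ is denoted $\cZ^{t,\ol p}(X)$, and $H^{i,t,\ol p}(X)=\pi_{2t-i}(z^{t,\ol p}(X)(\bu))$; see \cite[Defns.~6.1, 6.3]{FR}.

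\begin{thm}\label{thm:split}
There is an isomorphism of presheaves
\[
\cZ^{s,\ol p}(X,\bP^s)\ \cong\ \bigoplus_{t=0}^s\cZ^{t,\ol p}(X).
\]
\end{thm}

\begin{proof}
Regard $\bP^t$ as the space of non-zero polynomials of degree at most $t$, up to scalars. Multiplication $m:\bP^t\times\bP^{s-t}\to\bP^s$ is finite and flat. So $\rho_t=pr_{1*}m^*$ is defined on relative cycles with integer coefficients, and it does not increase the fiber dimensions of supports.

If $f$ is monic of degree $t$, then $fg$ has degree at most $t$ exactly when $g$ is constant. This holds over any ring. Hence $m^{-1}(\bP^t)\cap(\bA^t\times\bP^{s-t})=\bA^t\times\bP^0$ as schemes. For a cycle $\alpha$ carried by $X\times\bP^t$, it follows that $\rho_t(\alpha)-\alpha$ is carried by $X\times\bP^{t-1}$. Thus $\rho_t$ restricts to the quotient map $\cZ^{t,\ol p}(X,\bP^t)\to\cZ^{t,\ol p}(X)$. The $\rho_t$ therefore split the filtration defined by $\bP^0\subset\dots\subset\bP^s$.
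\end{proof}

In the construction of the cup product \cite[Thm.~7.7]{FR}, the characteristic is inverted only because of the splitting theorem. With Theorem \ref{thm:split}, that construction gives a cup product with integer coefficients. We turn to the cap product.

\begin{thm}\label{thm:cap}
Let $\ol p,\ol q,\ol c$ be perversities with $\ol p+\ol q\le\ol c$, and let $r\ge t$. Assume that for each $j$ with $X^j\ne\emptyset$,
\begin{equation}\label{eq:range}
r-j+q_j<0\qquad\text{or}\qquad r-t-j+c_j\ge0.
\end{equation}
Then there is a pairing
\[
\cap:H^{i,t,\ol p}(X)\otimes H^{\ol q}_m(X,\bZ(r))\to H^{\ol c}_{m-i}(X,\bZ(r-t)),
\]
induced by a homotopy pairing of simplicial abelian groups. It lifts the cap product of \cite[Prop.~7.9]{FR} whenever the latter is defined.
\end{thm}

\begin{proof}
For non-empty $X^j$, put $e(X^j)=-\infty$ if $r-j+q_j<0$, and $e(X^j)=r-t-j+c_j$ otherwise. By \eqref{eq:range} this is an incidence datum, and $z(X,r-t)_e\subset z(X,r-t)_{\ol c}$.

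Let $\alpha$ be a section of $z^{t,\ol p}(X,\bP^t)$ and $\beta$ a section of $z(X,r)_{\ol q}$. Over $X^l-X^{l+1}$ with $l\ge j$, the fibers of $|\alpha|\cap(|\beta|\times\bP^t)$ have dimension at most
\[
r-l+q_l+p_l\le r-j+c_j<r.
\]
They are empty if $r-j+q_j<0$. By \cite[Thm.~5.2]{FR}, the closure of the intersection on the smooth locus is a relative cycle, compatible with base change. We obtain a pairing
\[
z^{t,\ol p}(X)\times z(X,r)_{\ol q}\to z(X\times\bP^t,r)_{e+t}/z(X\times\bP^{t-1},r)_{e+t}.
\]
Compose it with the inverse of \eqref{eq:thom}. On forgetting the incidence conditions in the target and restricting to $X\times\bA^t$, we recover the definition in \cite{FR}.
\end{proof}

Condition \eqref{eq:range} cannot be omitted if the product is to be given by intersecting cycles in good position. In Example \ref{ex:line}, the graphs of the maps $x\mapsto x-a$, for $a\in k^\times$, are homotopic cocycles. Intersecting with $[X]$ and slicing at $0\in\bP^1$ gives the points $a$, which have distinct classes.

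In \cite[Remark 7.10]{FR}, the two sides of \eqref{eq:thom} are to be compared by showing that each is equivalent to the corresponding complex for $X\times\bA^t$. This fails even when all bounds are non-negative.

\begin{ex}\label{ex:affine}
Let $k=\mathbb C$. Let $X_0=\bP^2\times\bP^2$ and $T=(H\cup\{0\})\times\bP^2$, where $H$ is the line at infinity of $\bA^2$. Let $K$ be the projective cone over a smooth quadric surface, with vertex $v$, and let $\Pi\subset K$ be a plane. Stratify $X=X_0\times K$ by
\[
X^1=X^2=X_0\times v,\qquad X^3=X^4=T\times v,\qquad X^5=\emptyset.
\]
We claim that $z_{equi}(X,4)_{\ol0}(\bu)\to z_{equi}(X\times\bA^2,6)_{\ol0}(\bu)$ is not injective on $\pi_1$.

The rule $a\mapsto a\times\bP^2\times\Pi$ defines a map $\iota:\bZ_{tr}(\bA^2-0)\to z_{equi}(X,4)_{\ol0}$ of presheaves on smooth schemes. We construct a retraction. Let $\tilde K\to K$ be a small resolution with exceptional curve $E$. The preimage of an admissible support has fibers of dimension at most $3$ over $X^2$, so proper transform commutes with base change. Take the refined intersection of the proper transform of $\alpha$ with $X_0\times E$, and push it to $X_0$. The result is a well-defined relative $2$-cycle, since $|\alpha|\cap X^2$ has fibers of dimension at most $2$.

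The fibers of this $2$-cycle meet $T$ in finite sets. They therefore miss the Cartier divisor $H\times\bP^2$, and so are unions of surfaces $a\times\bP^2$ with $a\in\bA^2-0$. The proper transform of $\Pi$ has degree $\pm1$ on $E$, so we have a retraction of $\iota$ up to sign. The motive of $\bA^2-0$ is $\bZ\oplus\bZ(2)[3]$. Hence $\iota$ embeds $K_2(\mathbb C)\ne0$ in $\pi_1$.

On $X\times\bA^2$, consider the product of $\bP^2\times\Pi$ with the graph of $w\mapsto(1-\tau)a+\tau w$. It has perversity $\ol0$ for all $\tau$ and all $a\neq0$. For $\tau=0$ it is $\iota(a)\times\bA^2$, and for $\tau=1$ it does not depend on $a$. So the pull-back kills $K_2(\mathbb C)$. By Theorem \ref{thm:proj}, the other map in \cite[Remark 7.10]{FR} is not an equivalence either.
\end{ex}

\section{Perversity cycles as operators}\label{sec:op}

From now on $k$ is perfect. Let $D(S)=DM_{cdh}(S,\Lambda)$, regarded as a stable $\infty$-category. By \cite{CD} these categories have the six operations, with localization, smooth and proper base change, smooth purity and homotopy invariance. Write $\tw n=(n)[2n]$, and let $\omega_S$ be the exceptional pull-back of the unit $\one$ from $\operatorname{Spec}k$. Then \cite[\S8]{CD}
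\[
\pi_jR\Gamma(S,\omega_S\tw{-n})=H^{BM}_{2n+j}(S,\Lambda(n))=CH_n(S,j)\otimes\Lambda .
\]
For a closed subset $V$ with complementary open immersion $j$, let $\Gamma_V$ be the fiber of $\id\to j_*j^*$.

\medskip
\textbf{Alterations.}
A \emph{pair} is a smooth equidimensional scheme $P$ with a simple normal crossings divisor $\partial P$. Its interior is $P^\circ=P-\partial P$. Morphisms of pairs send interior to interior.

By a \emph{$\Lambda$-alteration} we mean a proper morphism with the following properties. Each component of the source dominates a component of the target and is generically finite over it. Over each component of the target, the degrees generate the unit ideal of $\Lambda$. Such morphisms are closed under composition. If $g$ is a $\Lambda$-alteration of smooth schemes, a linear combination of the traces of the components is a retraction of $\one\to g_*\one$.

We use two theorems of Temkin \cite[Thms.~1.2.5, 1.2.9]{Tem}. Let $Y$ be a variety and $Z\subsetneq Y$ a closed subset.
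\begin{itemize}
\item There is a $\Lambda$-alteration $Y'\to Y$ from a connected pair whose boundary is the preimage of $Z$.
\item Given a dominant morphism of varieties $Y\to B$, there are $\Lambda$-alterations $Y'\to Y$ and $P\to B$ from connected pairs, and a compatible log smooth morphism $Y'\to P$, such that $\partial Y'$ contains the preimage of $Z$.
\end{itemize}

\begin{lemma}\label{lem:alt}
In the second statement one can arrange that $P^\circ\to B$ is quasi-finite, if the pairs are allowed to be disconnected.
\end{lemma}

\begin{proof}
We first describe a base change. Let $Y'\to P$ be log smooth and let $P_1\to P$ be a $\Lambda$-alteration of pairs. The fine saturated fiber product is log smooth over $P_1$, hence log regular. A subdivision of its fan makes it a pair $Y_1$ \cite[8.2, 10.4]{Kato}. Then $Y_1\to P_1$ is log smooth, $Y_1^\circ=Y'^\circ\times_PP_1^\circ$, and $Y_1\to Y'$ is a $\Lambda$-alteration.

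We claim that for any variety $V$ and closed $Z\subsetneq V$, there is a $\Lambda$-alteration from a pair whose interior maps quasi-finitely into $V-Z$. Applied to $P$, with $Z$ the union of $\partial P$ and the locus where $P\to B$ is not quasi-finite, the claim proves the lemma by base change.

We prove the claim by induction on $v=\dim V$, the case $v=0$ being clear. After a modification, whose exceptional locus we add to $Z$, there is a dominant morphism $V\to\bP^{v-1}$. Let $V'\to S$ be a log smooth model of it as above. The locus $G\subset V$ over which $V'$ is not finite has dimension at most $v-2$, so its image in $\bP^{v-1}$ is not dense. By induction there is a $\Lambda$-alteration $S_1\to S$ whose interior is quasi-finite over $S^\circ$ and avoids the preimage of this image. The base change of $V'$ to $S_1$ has the required property.
\end{proof}

\textbf{Levels.}
Say that $M\in D(S)$ has \emph{level $\le c$} if it lies in the thick subcategory generated by the objects $h_*\one_W\tw{c'}$, with $W$ smooth, $h:W\to S$ proper, and $c'\le c$. These are twists of cohomological motives, as in \cite{AZ}.

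\begin{lemma}\label{lem:level}
Upper bounds on the level are preserved by all functors $f^*$ and $f_*$, and hence by the $\Gamma_V$. The object $\omega_S$ has level $\le\dim S$. If $M$ has level $\le-1$, then $R\Gamma(S,M)=0$.
\end{lemma}

\begin{proof}
The last assertion holds because smooth schemes have no motivic cohomology in negative weights. Stability under proper direct image is clear.

We show by induction on $\dim S$ that $\one_S$ has level $\le0$ and $\omega_S$ has level $\le\dim S$. We may assume $S$ reduced. For a dense open immersion $j:S_0\to S$, localization and induction show that these assertions are equivalent to the same bounds for $j_!\one$ and $j_*\omega_{S_0}$. Take $S_0$ smooth, and let $S'\to S$ be the disjoint union of smooth $\Lambda$-alterations of the components. The assertions hold for $S'$. The two objects on $S$ are retracts of the direct images of the corresponding objects on $S'$. This completes the induction.

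Proper base change and the bound for $\one$ give stability under $f^*$. For $f_*$, compactify a smooth $W$ over the target and use the bound for $j_*\omega_W=j_*\one\tw{\dim W}$.
\end{proof}

\textbf{Logarithmic squares.}
Let $P$ be a pair with boundary components $D_l$. Let $P^{(2)}\to P\times P$ classify families of isomorphisms $pr_1^*\cO(D_l)\cong pr_2^*\cO(D_l)$ which match the canonical sections; compare \cite[\S1.1]{KS}. Locally it is given by equations $x_l'=\lambda_lx_l$ with $\lambda_l$ invertible. It is functorial in $P$, and has the following properties.
\begin{enumerate}
\item Both projections to $P$ are smooth of relative dimension $\dim P$.
\item The two preimages of $\partial P$ coincide, and their complement is $P^\circ\times P^\circ$.
\item The diagonal lifts to $P^{(2)}$, with conormal bundle $\Omega^1_P(\log\partial P)$.
\end{enumerate}
If $P'\to P$ is log smooth, the map on logarithmic differentials is locally split injective. By (1) and (3), $P'^{(2)}\to P'\times_PP^{(2)}$ is then smooth along the diagonal.

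\medskip
\textbf{Towers.}
For the rest of this section $X$ is an affine variety of dimension $d$, and $Z\subsetneq X$ is closed with smooth complement $X^\circ$. A \emph{tower} for $(X,Z)$ consists of the following choices.

Choose a finite surjection $\rho_0:X\to\bA^d$, and a $\Lambda$-alteration $P_0\to X$ from a connected pair whose boundary is the preimage of $Z$. Put $Q_0=P_0$ and $H_0=\rho_0(Z)$.

Suppose that $P_i\to\bA^{d-i}$ and a closed subset $H_i\subsetneq\bA^{d-i}$ are given, with $i<d$. Choose a linear projection $\bA^{d-i}\to\bA^{d-i-1}$ which is finite on $H_i$, and let $\rho_{i+1}$ be its composite with $\rho_i$. Lemma \ref{lem:alt}, applied to each component of $P_i$, gives morphisms of pairs
\[
P_i\longleftarrow P_i'\longrightarrow P_{i+1}
\]
over $\bA^{d-i-1}$. The first is a $\Lambda$-alteration and the second is log smooth. The pair $P_{i+1}$ has dimension $d-i-1$ and is proper over $\bA^{d-i-1}$, with quasi-finite interior. Let $H_{i+1}$ be the image of $\partial P_{i+1}$, and put $Q_{i+1}=X\times_{\bA^{d-i-1}}P_{i+1}$.

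Finally set
\[
Z^0=X,\qquad Z^1=Z,\qquad Z^{i+1}=Z^i\cap\rho_i^{-1}(H_i)\quad(1\le i\le d).
\]
Then $\rho_i$ is finite on $Z^i$. So $Z^i$ has codimension at least $i$, and $Z^{d+1}=\emptyset$. For a closed subset $A$ of $X$, define its saturation
\[
A^+=A\cup\bigcup_{i\ge1}\big(Z^i\cap\rho_i^{-1}\rho_i(A\cap Z^i)\big).
\]
We use the same formula for families of closed subsets, and it commutes with base change. Since $\rho_i$ is finite on $Z^i$, we have for every closed $G\subset X$
\begin{equation}\label{eq:sat}
\dim G^+=\dim G,\qquad\dim(A^+\cap G)\le\dim(A\cap G^+),\qquad (Z^i)^+=Z^i.
\end{equation}

\textbf{Operators.}
Fix a small category $I$ with a contravariant functor $\nu\mapsto\Delta_\nu$ to algebraic simplices. A \emph{system} $A$ is a family of closed subsets $A_\nu\subset X\times\Delta_\nu$ such that, for each $\nu\to\nu'$, the preimage of $A_\nu$ lies in $A_{\nu'}$.

We suppress $\nu$ from the notation. Thus $D(S\times\Delta)$ is the $\infty$-category of families $M_\nu\in D(S\times\Delta_\nu)$ with coherent maps from the pull-back of $M_\nu$ to $M_{\nu'}$. These maps need not be invertible. The functors $f^*$, $f_*$, $\Gamma_A$, and $f^!$ for proper $f$, act term by term on such families; the right adjoints here are relative adjoints in the sense of \cite[\S7.3.2]{HA}. Global sections are functors from $I$ to the derived category of $\Lambda$. Levels and dimensions are checked term by term.

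Write $\omega$ for the pull-back of $\omega_S$ to $S\times\Delta$. For a locally closed $W\subset S\times\Delta$, let $\dim_\Delta W$ be the largest dimension of a fiber over $\Delta$, and let $\omega[W]$ be the direct image of $\omega_W\tw{-\dim\Delta}$. It has level $\le\dim_\Delta W$, and it equals $\Gamma_W\omega$ if $W$ is closed.

An \emph{operator} $\Phi$ is a family of exact endofunctors of the categories $D(S\times\Delta)$, where $S$ ranges over the $X$-schemes, with coherent transformations $f^*\Phi\to\Phi f^*$. In other words, it is an endofunctor of the associated fibration over the category of $X$-schemes. We require that $f^*\Phi\to\Phi f^*$ be invertible for smooth $f$, and that its adjoint $\Phi f_*\to f_*\Phi$ be invertible for proper $f$. Everything below applies equally to operators defined only on the schemes over a fixed $X$-scheme.

Examples are $\Gamma_A$, and $J=j_*j^*$ for $j$ the inclusion of the preimage of $X^\circ$. Composites and finite colimits of operators are operators.

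Let $B$ be a system with
\begin{equation}\label{eq:B}
\dim_\Delta B\le s,\qquad\dim_\Delta(B\cap Z^i)\le s-i+q_i\quad(i\ge1)
\end{equation}
for a perversity $\ol q$. Put $\cC(B)=R\Gamma_B(X^\circ\times\Delta,\one\tw{d-s})$. Its homotopy groups are the higher Chow groups of $B\cap(X^\circ\times\Delta)$ in dimension $s+\dim\Delta$. Since $\dim B\le s+\dim\Delta$ and $q_1=0$, it is the free $\Lambda$-module, in degree $0$, on the components of $B$ of that dimension. Cup product gives a map of operators
\begin{equation}\label{eq:cup}
\cC(B)\otimes J\to\Gamma_BJ\tw{d-s}.
\end{equation}

\begin{prop}\label{prop:op}
A tower and a system $B$ satisfying \eqref{eq:B} give a functor $\Phi\mapsto E_B[\Phi]$ on operators, with the following properties. Put $E_B=E_B[\id]$.
\begin{enumerate}
\item[(a)] There is a map $\epsilon:E_B\to\Gamma_{B^+}$. There are maps $E_B[\Phi]\to\Phi E_B$, natural in $\Phi$ and equal to the identity for $\Phi=\id$. Moreover $E_B[\Phi\Psi]=E_B[\Phi]\Psi$ for $\Psi=J$ or $\Gamma_A$.
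\item[(b)] For every $M$, the object $E_BJ\Gamma_AM$ is supported on $A\cap B$. There is a map
\[
m_B:\cC(B)\otimes J\to E_BJ\tw{d-s}
\]
whose composite with $\epsilon$ is induced by \eqref{eq:cup}.
\item[(c)] Let $W\subset S\times\Delta$ be locally closed and lie over $Z$. Then $E_B[\Phi]\,\omega[W]$ is an iterated extension of direct images of pull-backs of objects
\[
\Phi\,\omega[W_i]\tw{i-d},\qquad1\le i\le d.
\]
Here $W_i$ is locally closed in $S_i\times\Delta$ for some $S$-scheme $S_i$, and maps into $W\cap Z^i$ with fibers of dimension at most $s-i+q_i$. In particular, $E_B\,\omega[W]$ has level at most
\begin{equation}\label{eq:est}
\max_{i\ge1}\big(\dim_\Delta(W\cap Z^i)+s-d+q_i\big).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
\emph{The terms.} Consider a proper morphism $\pi:Q\to X$, a morphism from $Q$ to a pair $P$, and a system $V\subset P\times\Delta$. Let $R=Q\times_PP^{(2)}$, formed with the first projection. Let $\sigma:R\to Q$ be the projection and $\delta:Q\to R$ the diagonal section. We regard $R$ as an $X$-scheme through $Q$, and pull $V$ back to $R\times\Delta$ by the \emph{second} projection. Define
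\[
\Theta(Q,P,V)=\pi_*\,\delta^*\,\Phi\,\Gamma_V\,\sigma^*\,\pi^!.
\]
On an $X$-scheme $S$ we use the base changes of $Q$ and $R$. Each factor commutes with smooth pull-back and proper direct image, so this is an operator.

The exchange maps for $\delta^*$ and $\pi_*$ move $\Phi$ to the left. For $\Phi=\id$, forgetting the support gives an augmentation
\[
\Theta\to\pi_*\delta^*\sigma^*\pi^!=\pi_*\pi^!\to\id.
\]

\emph{Three maps between terms.}
\begin{enumerate}
\item[(i)] An inclusion $V\subset V'$ gives $\Theta(Q,P,V)\to\Theta(Q,P,V')$.
\item[(ii)] Let $g:Q'\to Q$ be proper. Proper base change gives
\[
\Theta(Q',P,V)\cong\pi_*\delta^*\Phi\Gamma_V\sigma^*(g_*g^!)\pi^!.
\]
The counit maps this to $\Theta(Q,P,V)$. Suppose that $g$ is a base change of a $\Lambda$-alteration of smooth schemes. Since $g_*g^!=\underline{\mathrm{Hom}}(g_*\one,-)$, a retraction of $\one\to g_*\one$ gives a section of the counit. We then obtain a map $\Theta(Q,P,V)\to\Theta(Q',P,V)$ as well.
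\item[(iii)] Suppose that $Q\to P$ factors through a morphism of pairs $P'\to P$, and let $V'$ be the preimage of $V$. The morphism $R'\to R$ respects $\sigma$ and $\delta$. Pull-back along it gives $\Theta(Q,P,V)\to\Theta(Q,P',V')$. If $P'\to P$ is log smooth, this map is invertible, because $R'\to R$ is smooth along $\delta$.
\end{enumerate}
These maps are composed of exchange maps and of maps applied to the argument of $\Phi$. They are therefore natural in $\Phi$ and commute with moving $\Phi$ to the left. They also commute with the augmentations. For the second map in (ii), this is the statement that it comes from a section of the counit.

\emph{The diagram.} Put $B^i=B\cap Z^i$. For $l\ge i\ge1$, let $\Theta^i_l=\Theta(Q_i,P_i,V)$, where $V$ is the preimage of the closed set $\rho_i(B^l)$. For $i=0$, let $V$ be the preimage of $B^l$. By (i) we have a map $\Theta^i_{i+1}\to\Theta^i_i$.

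With $Q'=Q_i\times_{P_i}P_i'$, we also have a map $\Theta^i_{i+1}\to\Theta^{i+1}_{i+1}$. Omitting the supports, it is the composite
\[
\Theta(Q_i,P_i)\to\Theta(Q',P_i)\to\Theta(Q',P_i')\xleftarrow{\ \sim\ }\Theta(Q',P_{i+1})\to\Theta(Q_{i+1},P_{i+1}).
\]
The outer arrows are the two maps of (ii). The second arrow is (iii), followed by enlarging the support to the preimage of $\rho_{i+1}(B^{i+1})$. The third is (iii) for the log smooth morphism $P_i'\to P_{i+1}$.

Define $E_B[\Phi]$ as the colimit of the finite zigzag
\[
\Theta^0_0\leftarrow\Theta^0_1\Gamma_{Z^1}\to\Theta^1_1\Gamma_{Z^1}\leftarrow\Theta^1_2\Gamma_{Z^2}\to\cdots\to\Theta^d_d\Gamma_{Z^d}.
\]

\emph{Proof of (a).} Moving $\Phi$ to the left gives $E_B[\Phi]\to\Phi E_B$. For $\Phi=\id$ each term is supported on $B^+$, so the augmentation factors through $\Gamma_{B^+}$. The last assertion holds because $J$ and $\Gamma_A$ commute with $\Gamma_V\sigma^*\pi^!\Gamma_{Z^i}$.

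\emph{Proof of (b).} Since $\Gamma_ZJ=0$, we have $E_BJ=\Theta^0_0J$. This gives the assertion on supports. Over $X^\circ$, the morphism $\pi:P_0\to X$ is a $\Lambda$-alteration of smooth schemes. So the counit has a section
\[
J\to\pi_*\pi^!J=\pi_*\delta^*\sigma^*\pi^!J.
\]
The functor $\sigma^*\pi^!J$ is a direct image from the open set $P_0^\circ\times P_0^\circ$. There we multiply by classes in $\cC(B)$, pulled back by the second projection. This defines $m_B$. The two projections agree on the diagonal, so $\epsilon m_B$ is the cup product.

\emph{Proof of (c).} The colimit is an iterated extension of the cofibers of the maps
\[
\Theta^i_{i+1}\Gamma_{Z^{i+1}}\to\Theta^i_i\Gamma_{Z^i},\qquad 0\le i\le d.
\]
We have $\sigma^*=\sigma^!\tw{i-d}$. By localization, the $i$-th cofiber sends $\omega[W]$ to $\pi_*\delta^*\Phi\,\omega[W_i]\tw{i-d}$, with $W_i$ as follows. Take the points of $R\times_XS\times\Delta$ whose first coordinate lies over $W\cap Z^i$ and whose second coordinate lies over the image of $B^i$. Then remove those whose first coordinate lies over $Z^{i+1}$ and whose second lies over the image of $B^{i+1}$.

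If one coordinate of a point of $P_i^{(2)}$ lies in the boundary, so does the other. By the definition of $Z^{i+1}$, all such points have been removed. Hence $W_i$ lies over $P_i^\circ\times P_i^\circ$. For $i=0$ this makes $W_i$ empty, since $W$ lies over $Z$. For $i\ge1$, the morphism $P_i^\circ\to\bA^{d-i}$ is quasi-finite. So the fibers of $W_i\to W\cap Z^i$ have dimension at most $\dim_\Delta B^i$. The bound \eqref{eq:est} now follows from Lemma \ref{lem:level}.
\end{proof}

\section{The intersection pairing}\label{sec:pair}

Let $X$ be a quasi-projective variety of dimension $d$, and fix a smooth dense open subset $X^\circ$. We consider stratifications with $X-X^1=X^\circ$. Any two have a common refinement. A statement holds for \emph{sufficiently fine} stratifications if it holds for all refinements of some fixed one.

\begin{thm}\label{thm:main}
For sufficiently fine stratifications the following holds. Let $\ol p+\ol q\le\ol t$ and $r,s\ge0$, and put $n=r+s-d$. There is a morphism in the derived category
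\[
\mu:\big(z_{equi}(X,r)_{\ol p}\otimes z_{equi}(X,s)_{\ol q}\big)(\bu)\otimes\Lambda\ \to\ R\Gamma(X,\omega_X\tw{-n}),
\]
and hence a pairing
\[
H^{\ol p}_a(X,\Lambda(r))\otimes H^{\ol q}_b(X,\Lambda(s))\to H^{BM}_{a+b-2d}(X,\Lambda(n)).
\]
It is compatible with refining the stratification and with enlarging the perversities, and it has these properties.
\begin{enumerate}
\item Its restriction to $X^\circ$ is the cup product in motivic cohomology.
\item Consider the simplicial subgroup generated by those $\alpha\otimes\beta$ for which $C=|\alpha|\cap|\beta|$ satisfies $\dim_\Delta C\le n$ and $\dim_\Delta(C\cap X^1)<n$. On this subgroup, $\mu$ is the intersection $\alpha\bu\beta$ of \cite[Thm.~5.2]{FR}, followed by the cycle class map.
\item It is invariant under exchanging the factors, so the pairing is graded commutative.
\item Any two sets of choices in its construction give the same $\mu$ for sufficiently fine stratifications.
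\end{enumerate}
\end{thm}

If $X$ has isolated singularities and $X^\circ$ is the smooth locus, the stratification $X^1=\dots=X^d$ refines all others. So the theorem applies in the situation of \cite[Prop.~5.5]{FR} without further refinement, and it does not need $X$ to be projective.

To pass to affine varieties we use the next lemma. We extend a perversity beyond the index $d$ by keeping it constant.

\begin{lemma}\label{lem:refine}
Let $h:S\to X$ be smooth of relative dimension $a$. Let $S^i\subset h^{-1}(X^1)$ be closed subsets of codimension at least $i$ in $S$. For sufficiently fine stratifications of $X$, every $(r,\ol p)$-admissible set $A$ satisfies
\[
\dim_\Delta(h^{-1}A\cap S^i)\le r+a-i+p_i.
\]
\end{lemma}

\begin{proof}
For $b<i$, the locus in $X$ over which $S^i$ has fibers of dimension $a-b$ has codimension at least $i-b$, and it lies in $X^1$. Require that it lie in $X^{i-b}$. Over this locus the intersection has dimension at most
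\[
r-(i-b)+p_{i-b}+(a-b)\le r+a-i+p_i.
\]
For $b\ge i$ the bound $r+a-b$ suffices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Supports.} Let $I$ be the category of triples $(\Delta^j,A,B)$, where $A$ and $B$ are closed subsets of $X\times\Delta^j$ which are admissible for $(r,\ol p)$ and $(s,\ol q)$ respectively. A morphism is a simplicial operator under which the preimages of $A$ and $B$ lie in the new supports. The modules $\cC(A)$ and $\cC(B)$ are groups of equidimensional cycles. Their transition maps are the pull-backs of relative cycles, since both are given by intersection multiplicities \cite[Thm.~3.5.8]{SV}.

The category $I$ is cofibered over the opposite of the simplex category, and its fibers are partially ordered sets. On a fiber, $\cC(A)\otimes\cC(B)$ is the direct sum of the free modules on the functors corepresented by pairs of irreducible supports of dimensions $r+j$ and $s+j$. Consequently the homotopy colimit of $\cC(A)\otimes\cC(B)$ over $I$ is the source of $\mu$. Put $C=A\cap B$. It suffices to construct a natural transformation
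\begin{equation}\label{eq:nat}
\cC(A)\otimes\cC(B)\to R\Gamma_C(X\times\Delta,\omega\tw{-n}),
\end{equation}
because without supports the right side is the constant functor $R\Gamma(X,\omega_X\tw{-n})$.

\emph{Reduction to the affine case.} By Jouanolou's device \cite{Jou}, there is a torsor $X'\to X$ under a vector bundle, with $X'$ affine. Choose a tower for $X'$ and the preimage $Z$ of $X^1$. Take the stratification of $X$ fine enough for Lemma \ref{lem:refine} to apply to the sets $Z^i$. This condition does not depend on $r,s,\ol p,\ol q$.

Replace $A$ and $B$ by their preimages in $X'\times\Delta$, and increase each of $d,r,s,n$ by the rank of the torsor. By homotopy invariance, neither side of \eqref{eq:nat} changes. We keep the same letters for the new objects.

\emph{Construction.} We have $\cC(A)=R\Gamma(J\Gamma_A\omega\tw{-r})$. The fiber of $E_B\Gamma_A\omega\to E_BJ\Gamma_A\omega$ is $E_B\,\omega[A\cap Z]$. By \eqref{eq:est}, its level is at most
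\[
\max_{i\ge1}\,(r-i+p_i+s-d+q_i)\le n-1.
\]
After twisting by $\tw{-n}$ it has no cohomology with any supports, by Lemma \ref{lem:level}. Using Proposition \ref{prop:op}(b), we define \eqref{eq:nat} as the composite
\begin{equation}\label{eq:def}
\begin{split}
\cC(A)\otimes\cC(B)&\xrightarrow{\ m_B\ }R\Gamma_C(E_BJ\Gamma_A\omega\tw{-n})\\
&\xleftarrow{\ \sim\ }R\Gamma_C(E_B\Gamma_A\omega\tw{-n})\xrightarrow{\ \epsilon\ }R\Gamma_C(\omega\tw{-n}).
\end{split}
\end{equation}
The stratification and the perversities enter only through the choice of $I$. This gives the stated compatibilities.

\emph{Proof of (1) and (2).} Over $X^\circ$ the middle arrow of \eqref{eq:def} is the identity. So (1) follows from Proposition \ref{prop:op}(b), even with supports in $C$.

Now restrict to the full subcategory of $I$ on which $C$ satisfies the conditions of (2). By the description above, the colimit of $\cC(A)\otimes\cC(B)$ over it is the subgroup in question. On this subcategory the right side of \eqref{eq:nat} is concentrated in degree $0$, where it is the group of $(n+\dim\Delta)$-cycles on $C$. Such a cycle is determined by its restriction to $X^\circ$. So (1) implies (2).

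\emph{Proof of (3) and (4).} Suppose we are given two towers, on torsors $X'$ and $X''$. Form $E_A$ and $A^+$ with the first, and $E_B$ and $B^+$ with the second. We shall show that \eqref{eq:def} agrees, after forgetting supports, with the transformation obtained by exchanging the roles of $A$ and $B$. If the two towers are equal, this proves (3). The general case, combined with (3), proves (4).

Operators commute with smooth pull-back, so both transformations can be computed on $S=X'\times_XX''$. If the towers are equal we take $S=X'$ instead. We measure $d,r,s,n$ on $S$. In Proposition \ref{prop:op}(c), the sum of the fiber dimension and the twist depends only on the codimension $d-s$, so the estimates are unchanged. Let $Z_A^i$ and $Z_B^i$ be the two filtrations, pulled back to $S$.

We need $A^+$ to have perversity $\ol p$ with respect to the $Z_B^i$, and $B^+$ to have perversity $\ol q$ with respect to the $Z_A^i$. For equal towers this follows from \eqref{eq:sat}, with no refinement. In general, Lemma \ref{lem:refine} for $S\to X'$ reduces the first requirement to perversity with respect to some filtration $G^i$ of $X'$. By \eqref{eq:sat}, it is enough that $A$ have perversity $\ol p$ with respect to the sets $(G^i)^+$. Lemma \ref{lem:refine} for $X'\to X$ ensures this for sufficiently fine stratifications. The second requirement is symmetric. We may now use $\Gamma_{A^+}$ in place of $\Gamma_A$ in \eqref{eq:def} without changing $\mu$, and likewise with the roles exchanged.

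Consider the operator $E=E_A[E_B]$. Proposition \ref{prop:op}(a) gives two maps
\begin{equation}\label{eq:two}
E\to E_A[\Gamma_{B^+}]=E_A\Gamma_{B^+},\qquad E\to E_BE_A\to E_B\Gamma_{A^+}.
\end{equation}
Their composites with the augmentations to $\id$ agree, by naturality of $E_A[\Phi]\to\Phi E_A$ for the map $E_B\to\id$.

We claim that $E\,\omega[Z]$ has level at most $n-1$. By Proposition \ref{prop:op}(c) it is built from the objects $E_B\,\omega[W_i]\tw{-l_i}$, $i\geq 1$, for certain integers $l_i$. Here $W_i$ maps into $Z_A^i\times\Delta$ with fibers of dimension at most $l_i+r-d+p_i$. The set $Z_A^i\cap Z_B^j$ has dimension at most $d-\max(i,j)$. So \eqref{eq:est} bounds the level by the maximum over $i,j\geq 1$ of
\[
d-\max(i,j)+(r-d+p_i)+(s-d+q_j)=n+p_i+q_j-\max(i,j).
\]
Perversities are non-decreasing and $\ol p+\ol q\le\ol t$, so this is at most $n-1$. This proves the claim. Therefore
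\begin{equation}\label{eq:iso}
R\Gamma(E\omega\tw{-n})\xrightarrow{\ \sim\ }R\Gamma(EJ\omega\tw{-n}).
\end{equation}

The fundamental class of the open stratum is a section of $J\omega\tw{-d}$. Apply $m_A$ to it, identify $E_AJ$ with $E_A[J]$, and then apply $E_A[m_B]$. This gives a natural transformation
\[
\gamma:\cC(A)\otimes\cC(B)\to R\Gamma(E_A[E_BJ]\,\omega\tw{-n})=R\Gamma(EJ\omega\tw{-n}).
\]

Under the second map of \eqref{eq:two}, $\gamma$ becomes $m_B$ applied to the classes in $\cC(A)$. This follows from naturality of $E_A[\Phi]\to\Phi E_A$ for the map $m_B$, together with the fact that $\epsilon m_A$ is the cup product. Under the first map of \eqref{eq:two}, $E_A[m_B]$ becomes $E_A$ applied to the cup product with $\cC(B)$. By naturality of $m_A$, the transformation $\gamma$ then becomes $m_A$ applied to the classes in $\cC(B)$.

Thus both transformations to $R\Gamma(\omega\tw{-n})$ are equal to the composite of $\gamma$, the inverse of \eqref{eq:iso}, and the augmentation of $E$.
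\end{proof}

\begin{remark}
On $\pi_0$ the pairing is given by the formula studied in \cite{Ross}. Let $f:Y\to X$ be a $\Lambda$-alteration from a connected pair with boundary $f^{-1}(X^1)$, and start the tower with $P_0=Y\times_XX'$. Let $\tilde\alpha\in CH_r(f^{-1}|\alpha|)$ and $\tilde\beta\in CH_s(f^{-1}|\beta|)$ extend the pull-backs of $\alpha$ and $\beta$ from $X^\circ$. The pull-back of $\tilde\alpha\times\tilde\beta/\deg f$ to $P_0^{(2)}$ gives a section of $\Theta^0_0\Gamma_A\omega\tw{-n}$ which lifts $m_B(\beta\otimes\alpha)$. Hence
\[
\mu(\alpha\otimes\beta)=\tfrac1{\deg f}\,f_*(\tilde\alpha\cdot\tilde\beta).
\]
\end{remark}

\begin{remark}
As in \cite[Prop.~5.5]{FR}, the target of $\mu$ is motivic Borel--Moore homology. We make no claim that $\mu$ lifts to perversity $\ol p+\ol q$. Nor do we know whether, over $\mathbb C$, an arbitrary Whitney stratification is fine enough for such a pairing to exist.
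\end{remark}

\end{document}
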